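\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[left=3.5cm,right=3.5cm,top=1.4in,bottom=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Mcr}{\overline{M}^{\mathrm{cr}}}
\newcommand{\Msp}{\overline{M}^{\mathrm{sp}}_{\mathbf b}}
\newcommand{\stackMsp}{\overline{\mathcal{M}}^{\mathrm{sp}}_{\mathbf b}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\title[Tritangents and moduli of marked cubic surfaces]{Tritangent planes and a KSBA moduli space of marked cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

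\begin{document}

\begin{abstract}
Fang--Schaffler--Wu showed that the KSBA compactification of the moduli space of marked cubic surfaces, with weight $\frac19+\epsilon$ on the $27$ lines, is fine and smooth, and that its stable pairs have no nontrivial automorphisms and no $\mathbb{Q}$-Gorenstein obstructions. We give a short proof. The main point is that no three of the five tritangent planes through a marked line ever come together. This rules out automorphisms, and it shows that Cayley's cross-ratios invert the map from Naruki's compactification. The obstructions are computed with the Euler sequence, for all reduced cubic surfaces at once.
\end{abstract}

\maketitle

\section{Introduction}

Each of the $27$ lines on a smooth cubic surface lies in five tritangent planes, and any four of these have a cross-ratio. These invariants go back to Cayley \cite{Cay}. Naruki \cite{Nar} used them to embed the moduli space $M$ of marked cubic surfaces in a product of projective lines, and proved that the closure $\Mcr$ is smooth with simple normal crossing boundary.

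Other compactifications of $M$ come from the stable pairs of Koll\'ar, Shepherd-Barron, and Alexeev \cite{KSB,Ale}, applied to a cubic surface $S$ with the sum $D=D_1+\ldots+D_{27}$ of its marked lines. Hacking--Keel--Tevelev treated the weight $1$, and predicted that the smallest admissible weight would give $\Mcr$ \cite[Remark~1.3~(4)]{HKT}. Write $\mathbf bD=(\frac19+\epsilon)D$, with $0<\epsilon\ll1$ rational, and let $\Msp$ be the corresponding compactification. Using the Naruki--Sekiguchi family \cite{NS}, Gallardo--Kerr--Schaffler identified $\Mcr$ with the normalization of $\Msp$ \cite[Theorem~1.5]{GKS}. Schock described the intermediate weights \cite{Sch}.

The purpose of this note is to give a simpler proof of the following theorem of Fang--Schaffler--Wu \cite[Theorem~1.1]{FSW}, which removes the normalization.

\begin{theorem}[{=Theorems~\ref{thm:fine}+\ref{thm:smooth}+\ref{thm:obs}}]\label{thm:main}
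Let $(S,\mathbf bD)$ be any stable pair parametrized by $\Msp$.
\begin{enumerate}
\item The identity is the only automorphism of $(S,\mathbf bD)$.
\item The $\mathbb Q$-Gorenstein obstruction space of $(S,\mathbf bD)$ is zero, and
\[
H^2(\T^0_S)=H^1(\T^1_S)=H^0(\T^2_S)=0
\]
(see Section~\ref{sec:def} for the notation).
\end{enumerate}
Moreover, $\Msp$ is a fine and smooth moduli space, isomorphic to $\Mcr$.
\end{theorem}

In \cite{FSW}, part (1) is proved in six cases, with the help of Cayley's tables of lines on nodal cubics and the classification of their automorphisms. Part (2) draws on Friedman's description of $\T^1$ for normal crossings, and on vanishing theorems of Alexeev, Manetti, and Kov\'acs--Schwede--Smith. Smoothness is then deduced from (2), following Hacking \cite{Hac}.

Our proof rests on one observation: the tritangent planes make sense on every stable pair, and \emph{no three of the five tritangents through a marked line coincide} (Proposition~\ref{prop:key}). It suffices to check this at general points of the boundary of $\Mcr$, where it is a matter of counting. Three distinct points of a pencil rigidify it, which gives (1) and fineness. Four points of a pencil, no three of them equal, still have a cross-ratio. This gives an inverse to $\Mcr\to\Msp$, and hence smoothness. Part (2) is a separate short computation.

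We use no result of \cite{FSW}. We start from the theorems of Naruki and Gallardo--Kerr--Schaffler, stated below as Theorems~\ref{thm:naruki} and~\ref{thm:gks}. These give the smoothness of the normalization of $\Msp$, but they do not address automorphisms or the normality of $\Msp$. The idea of studying such a moduli space through cross-ratios is taken from \cite[Theorems~1.1 and~1.6]{HKT}, where points on the lines are used in weight $1$.

All schemes are defined over $\mathbb C$.

\section{Fineness of the compactification}

\subsection{Preliminary definitions}

We call the indices $1,\ldots,27$ \emph{labels}. Two labels are \emph{adjacent} if the corresponding lines meet on a smooth marked cubic surface. A \emph{trio} is the set of labels of the three lines in a tritangent plane. Classically, each label belongs to five trios, which split its ten adjacent labels into pairs, and each label outside a trio is adjacent to a member of it \cite[Section~9.1]{Dol}.

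\begin{definition}
Let $\overline{\mathcal V}$ be the moduli stack of stable surface pairs $(S,\mathbf bD)$ of volume $243\epsilon^2$ with $27$ labeled divisors, as in \cite[Definition~5.3]{GKS}. It is a separated Deligne--Mumford stack with projective coarse space. A family over a reduced base $B$ is given by a flat proper morphism $\mathcal S\to B$ and closed subschemes $\mathcal D_i\subseteq\mathcal S$, each flat over $B$ at the generic points of its fibers. Isomorphisms preserve the labels. We write $\stackMsp\subseteq\overline{\mathcal V}$ for the closure, with its reduced structure, of the locus of smooth marked cubic surfaces, and $\Msp$ for its coarse space.
\end{definition}

\begin{theorem}[{\cite{Nar}}]\label{thm:naruki}
Cayley's $270$ cross-ratios, each of which is the cross-ratio of four tritangents through a marked line, embed $M$ in $(\PP^1)^{270}$. The closure $\Mcr$ is smooth, and $\Mcr\setminus M$ is a simple normal crossing divisor.
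\end{theorem}

\subsection{The stable pairs and their tritangents}

\begin{theorem}[{\cite[Theorem~1.5, Table~1, and Sections~5.3--5.4]{GKS}}]\label{thm:gks}
The family of marked cubic surfaces over $M$ extends to a family of stable pairs over $\Mcr$, which defines a surjective morphism $f\colon\Mcr\to\stackMsp$. In each fiber, $S\subseteq\PP^3$ is a cubic surface, each $D_i$ is a line, and one of the following holds.
\begin{enumerate}
\item[(a)] $S$ is irreducible, and it is smooth or has only $A_1$-singularities.
\item[(b)] $S=V(x_0x_1x_2)$. Its three double lines carry points $a_1,a_2,a_3$, points $b_1,b_2,b_3$, and points $c_1,c_2,c_3$, respectively, such that
\[
D=\sum_{r,s=1}^3\left(\overline{a_rb_s}+\overline{b_rc_s}+\overline{c_ra_s}\right).
\]
None of these points is the triple point of $S$, and the three points on a double line are not all equal.
\end{enumerate}
Over a general point of a boundary divisor, either \textup{(a)} holds and all multiplicities of $D$ are at most $2$, or \textup{(b)} holds and the nine points are distinct.
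\end{theorem}

In case (b), no marked line passes through the triple point, and two marked lines in different components meet only if they share one of the nine points. From now on, $F$ denotes an equation of $S$.

\begin{lemma}\label{lem:family}
Consider a family in $\stackMsp$ over a reduced scheme $B$ of finite type. \'Etale locally on $B$, it is a family of cubic surfaces in $\PP^3\times B$, and each line $D_i(p)$ depends regularly on $p\in B$.
\end{lemma}

\begin{proof}
The fibers are Gorenstein, with $\omega_S^{-1}=\OO_S(1)$ and $H^1(\OO_S(1))=0$. By cohomology and base change, $\omega_{\mathcal S/B}^{-1}$ gives the embedding locally on $B$. At the generic point of $D_i(p)$, the morphism $\mathcal D_i\to B$ is flat with reduced fiber, so it is smooth at general points of this line. Choose \'etale local sections through two such points. Near $p$ they are disjoint, and the line $D_i$ is their span.
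\end{proof}

\begin{lemma}\label{lem:planes}
Let $(S,\mathbf bD)$ be parametrized by $\Msp$, and let $t=\{i,j,k\}$ be a trio. Then $D_i,D_j,D_k$ span a plane $H_t$, and
\begin{equation}\label{eq:section}
H_t\subseteq S\qquad\text{or}\qquad S|_{H_t}=D_i+D_j+D_k.
\end{equation}
\end{lemma}

\begin{proof}
Consider the condition that a plane contain the three lines, and that $F$ restrict on it to a scalar multiple, possibly zero, of the product of their equations. This condition is closed, and the space of planes is complete. Such a plane exists over $M$, so by Lemma~\ref{lem:family} it exists over every point of $\Mcr$. In particular, lines with adjacent labels always meet. It remains to exclude $D_i=D_j=D_k$.

In case (a), a plane $V(y)$ would cut $S$ in a triple line, so $F=x^3+yQ$ with $x$ linear and $Q$ quadratic. At a point where $x=y=Q=0$, the local equation of $S$ has no linear term, and its quadratic term is divisible by $y$. This is a singularity worse than $A_1$.

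In case (b), say that the common line is $\overline{a_1b_1}$. Every label is adjacent to a member of $t$, so $\overline{a_1b_1}$ meets all the lines $\overline{b_rc_1}$. This forces $b_1=b_2=b_3$, which is excluded.
\end{proof}

We call $H_t$ a \emph{tritangent}. In a family as in Lemma~\ref{lem:family} it varies regularly, because locally it is the span of two distinct coplanar lines. Fix a label $i$ and a point $p\in B$, and choose a line $\Lambda\subseteq\PP^3$ disjoint from $D_i(p)$. Near $p$, intersection with $\Lambda$ identifies the pencil of planes through $D_i$ with $\Lambda$. In a suitable affine coordinate on $\Lambda$, the five tritangents $H_t$ with $i\in t$ therefore become regular functions
\begin{equation}\label{eq:h}
h_1,\ldots,h_5\in\OO_{B,p}.
\end{equation}

\begin{proposition}\label{prop:key}
For every pair parametrized by $\Msp$ and every label $i$, no three of the five tritangents $H_t$ with $i\in t$ coincide.
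\end{proposition}

\begin{proof}
We first reduce to a general point of a boundary divisor. Take $B$ \'etale over $\Mcr$, and suppose that $h_1(p)=h_2(p)=h_3(p)$. The tritangents of a smooth cubic surface are distinct, so each term of
\[
(h_1-h_2)+(h_2-h_3)+(h_3-h_1)=0
\]
vanishes only along the boundary. Hence each term is a unit times a nonconstant monomial in the local coordinates that define the boundary at $p$. The parts of lowest degree must cancel, so two of the three monomials are equal. It follows that $h_1=h_2=h_3$ along a whole boundary divisor.

So we may assume that the pair lies over a general point of a boundary divisor, and that three trios containing $i$ have the same tritangent $H$. If $H\not\subseteq S$, then by \eqref{eq:section} a line of the residual conic $S|_H-D_i$ carries a label other than $i$ from each of the three trios. Its multiplicity in $D$ is at least $3$, contrary to Theorem~\ref{thm:gks}.

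If $H\subseteq S$, we are in case (b) with nine distinct points. There are $18$ marked lines not contained in $H$, and each marked line in $H$ meets exactly six of them. Let $t$ be one of the three trios. Each of these $18$ labels is adjacent to a member of $t$, so each of the three members is adjacent to exactly six of them. But $i$ is also adjacent to the six other labels of the three trios, whose lines lie in $H$. This gives twelve labels adjacent to $i$, and there are only ten.
\end{proof}

\subsection{Proof of fineness}

\begin{theorem}\label{thm:fine}
The pairs parametrized by $\Msp$ have no nontrivial automorphisms. Consequently $\stackMsp=\Msp$, and $\Msp$ is a fine moduli space.
\end{theorem}

\begin{proof}
An automorphism $g$ of $(S,\mathbf bD)$ acts on the space $W=H^0(\omega_S^{-1})$ of linear forms. It preserves the two-dimensional subspace $W_i$ of forms vanishing on $D_i$, and it preserves each tritangent. By Proposition~\ref{prop:key}, $g$ has three pairwise nonproportional eigenvectors in $W_i$, so it acts on $W_i$ by a scalar. If $i$ and $j$ are adjacent, then $W_i\cap W_j\neq0$ and the two scalars agree. The adjacency graph is connected, so $g$ acts by a scalar on $\sum_iW_i$.

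If $\sum_iW_i\neq W$, all the marked lines pass through a point $o$. Expand $F$ in affine coordinates centered at $o$. By \eqref{eq:section}, the linear and quadratic terms vanish on every tritangent. There are at least three distinct tritangents, so these terms are zero and $o$ is a triple point of $S$. No marked line passes through such a point. Hence $g$ acts by a scalar on $W$, and $g=\mathrm{id}_S$.

A Deligne--Mumford stack whose points have trivial automorphism groups is an algebraic space \cite[Corollary~8.3.5 and Remark~8.3.6]{Ols}, and so equals its coarse space.
\end{proof}

\section{Smoothness of the compactification}

\subsection{Proof of smoothness}

\begin{theorem}\label{thm:smooth}
The morphism $f\colon\Mcr\to\Msp$ is an isomorphism. In particular, $\Msp$ is smooth.
\end{theorem}

\begin{proof}
Apply \eqref{eq:h} to the universal family, with $B$ \'etale over $\Msp$. The cross-ratio of four tritangents through $D_i$ is
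\[
\big[(h_1-h_3)(h_2-h_4):(h_1-h_4)(h_2-h_3)\big].
\]
The two entries vanish together only where three of $h_1,\ldots,h_4$ are equal. By Proposition~\ref{prop:key} this never happens, so the formula defines a morphism to $\PP^1$. Its values do not depend on the choices made, and $\Msp$ is reduced, so these local morphisms glue. Thus Cayley's cross-ratios define a morphism
\[
\gamma\colon\Msp\longrightarrow(\PP^1)^{270}.
\]
The composition $\gamma\circ f$ agrees with the closed embedding $\Mcr\subseteq(\PP^1)^{270}$ on $M$, hence everywhere. Since $\Msp$ is separated, $f$ is a closed embedding too. It is surjective and its target is reduced, so it is an isomorphism.
\end{proof}

\subsection{Deformation theory preliminaries}\label{sec:def}

Let $\mathbb L_S$ be the cotangent complex of $S$, and put
\[
T^q_S=\mathrm{Ext}^q(\mathbb L_S,\OO_S),\qquad \T^q_S=\mathcal{E}xt^q(\mathbb L_S,\OO_S).
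\]
As in \cite{FSW}, the $\mathbb Q$-Gorenstein obstructions of $(S,\mathbf bD)$ are those of the surface $S$ together with the divisor $D$, in the setting of \cite[Section~3]{Hac}. A cubic surface is Gorenstein, so all its deformations are $\mathbb Q$-Gorenstein, and its obstruction space is $T^2_S$. When $D$ is Cartier, the obstructions to lifting $D$ along a deformation of $S$ lie in $H^1(\OO_D(D))$. So the obstruction space of the pair vanishes as soon as these two groups do.

For every cubic surface, the sequence $0\to\OO_{\PP^3}(n-3)\to\OO_{\PP^3}(n)\to\OO_S(n)\to0$ gives
\begin{equation}\label{eq:coh}
H^1(\OO_S(n))=0\ \text{ for all }n,\qquad H^2(\OO_S(n))=0\ \text{ for }n\geq0.
\end{equation}

\subsection{Proof of unobstructedness}

The use of Serre duality below is standard for normal surfaces (see \cite[Section~3]{HP}). Explicit vector fields allow us to drop normality.

\begin{proposition}\label{prop:cubic}
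Every reduced cubic surface $S=V(F)\subseteq\PP^3$ satisfies
\[
H^2(\T^0_S)=H^1(\T^1_S)=H^0(\T^2_S)=0\qquad\text{and}\qquad T^2_S=0.
\]
\end{proposition}

\begin{proof}
Since $S$ is a hypersurface, the dual of $\mathbb L_S$ is the complex
\[
dF\colon T_{\PP^3}|_S\longrightarrow\OO_S(3)
\]
in degrees $0$ and $1$. Its kernel is $\T^0_S$, its cokernel is $\T^1_S$, and $\T^2_S=0$. By the Euler sequence, the image $\mathcal J$ of $dF$ is a quotient of $\OO_S(1)^{\oplus4}$. As $H^2$ is right exact on a surface, \eqref{eq:coh} gives $H^2(\mathcal J)=0$. The exact sequence $H^1(\OO_S(3))\to H^1(\T^1_S)\to H^2(\mathcal J)$ then gives $H^1(\T^1_S)=0$.

By Serre duality, $H^2(\T^0_S)$ is dual to $\mathrm{Hom}(\T^0_S(1),\OO_S)$. Let $\varphi$ be an element of this group, and write $\partial_r=\partial/\partial x_r$ and $F_r=\partial_rF$. The twisted vector fields
\[
\theta_{rs}=F_r\partial_s-F_s\partial_r\in H^0(\T^0_S(1))
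\]
generate $\T^0_S(1)$ wherever some $F_r$ is nonzero, that is, on the smooth locus. Each $\varphi(\theta_{rs})$ is a constant. For every $s$, Euler's relations give
\[
\sum_rx_r\theta_{rs}=3F\partial_s-F_s\sum_rx_r\partial_r=0\quad\text{on }S.
\]
So the linear form $\sum_r\varphi(\theta_{rs})x_r$ vanishes on $S$, and all the constants are zero. Thus $\varphi$ vanishes on the smooth locus. Since $S$ is reduced, $\varphi=0$.

Finally, $T^2_S=0$ by the spectral sequence $H^p(\T^q_S)\Rightarrow T^{p+q}_S$.
\end{proof}

\begin{theorem}\label{thm:obs}
For every pair $(S,\mathbf bD)$ parametrized by $\Msp$, the divisor $D$ is Cartier and $H^1(\OO_S(D))=H^1(\OO_D(D))=0$. Hence Theorem~\ref{thm:main}~\textup{(2)} holds.
\end{theorem}

\begin{proof}
We cut out $D$ by nine planes, as is done for irreducible $S$ in \cite{GKS,FSW}. In case (a), partition the labels into nine trios (this is classical, see \cite[Example~5.2]{GKS}), take their tritangents, and apply \eqref{eq:section}. In case (b), take the planes $\langle a_q,b_r,c_s\rangle$ with $q+r+s\equiv0\pmod 3$. So $D$ is Cartier and $\OO_S(D)\cong\OO_S(9)$. By \eqref{eq:coh}, the outer terms of the exact sequence
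\[
H^1(\OO_S(D))\longrightarrow H^1(\OO_D(D))\longrightarrow H^2(\OO_S)
\]
are zero. Proposition~\ref{prop:cubic} gives the remaining vanishings.
\end{proof}

\subsection{Concluding remark}

\begin{remark}
We have kept Theorem~\ref{thm:smooth} independent of Theorem~\ref{thm:obs} for the following reason. The obstruction theory of Section~\ref{sec:def} concerns the sum $D$, whereas $\stackMsp$ remembers its $27$ summands, and a single summand need not follow a deformation of $S$. For example, the line $x=z=0$ on the cone $xy=z^2$ has no flat lift to $xy=z^2+\tau$ over $\mathbb C[\tau]/(\tau^2)$. Deducing smoothness from Theorem~\ref{thm:obs} therefore requires a comparison of the two deformation problems. The cross-ratios make this comparison unnecessary.
\end{remark}

\end{document}
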